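\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\rd{\bR^d}
\def\rdd{{\bR^{2d}}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\la{\langle}
\def\ra{\rangle}
\def\om{\omega^\sharp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal localization of Schr\"odinger wave packets]{Optimal localization of Schr\"odinger wave packets in Gevrey and ultra-analytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear Schr\"odinger equations in $\rd$ whose symbol has a bounded Hessian of Gevrey order $s$. For every $0\leq s<\infty$ we represent the propagator, globally in time, as a superposition of wave packets moving with the Hamiltonian flow, and we determine the optimal phase space decay of the packets, including the leading constant. At distance $r$ the decay is $\exp(-cr^{1/s})$ if $s\geq1$ and $\exp(-cr(\log r)^{1-s})$ if $s<1$. The case $s=1$, with an unspecified constant, is a theorem of Cordero, Nicola and Rodino. We also find the optimal decay of the Gabor matrix under arbitrary bounds on the derivatives of the symbol. For the operators $-\frac12\Delta+V$ we prove converse results and, when $\nabla V$ is bounded, we compute the exact exponential rate for each potential.
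\end{abstract}

\maketitle

\section{Introduction}
We are concerned with the evolution problem
\begin{equation}\label{eq}
D_tu+a^w(t,x,D)u=0,\qquad u(\tau)=f,\qquad 0\leq\tau\leq t\leq T,
\end{equation}
where $D_t=-i\partial_t$ and $a^w$ is the Weyl quantization of a real symbol whose derivatives of order at least two in $z=(x,\xi)\in\rdd$ are bounded. The propagator $S(t,\tau)$ carries a wave packet along the Hamiltonian flow and changes its profile. Tataru \cite{tataru} proved that the profile stays in a bounded subset of $\cS(\rd)$. Cordero, Nicola and Rodino \cite[Theorem 1.1]{cnr} proved that for analytic symbols it stays bounded in the Gelfand--Shilov space $S^1_1(\rd)$, and so does each of its derivatives with respect to the centre of the packet. Hence the packet decays exponentially in phase space, at some small rate produced by energy estimates.

Faster decay is known for constant coefficient equations \cite{cnrtams}. For quadratic Hamiltonians one can work in $S^s_s$ with $s<1$ \cite{cw}, and explicit rates were recently given in \cite{cgpt}. Fourier integral operators with Gevrey phase and amplitude were treated in \cite{cnribero}. Their Gabor matrix decays like $\exp(-\eps r^{1/s})$ when $s\geq1$, whereas for $s<1$ this fails for the multiplication by $e^{iV}$, unless $V$ is quadratic. To our knowledge, neither the best rate for analytic symbols nor the true decay for $s<1$ has been determined for \eqref{eq}. We settle both questions.

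Let $(M_k)_{k\geq2}$ be a positive sequence with $\inf_k M_k^{1/k}>0$. Our assumptions are:
\begin{itemize}
\item[\bf (i)] $a(t,\cdot)$ is smooth and real-valued for $t\in[0,T]$;
\item[\bf (ii)] $|(\nu\cdot\nabla_z)^ka(t,z)|\leq C_0M_k$ for all $t,z$, all $k\geq2$ and all unit vectors $\nu\in\rdd$;
\item[\bf (iii)] $a(\cdot,z)$ is continuous for every $z$.
\end{itemize}
Then $S(t,\tau)$ is strongly continuous on $\cS(\rd)$ and unitary on $L^2(\rd)$, see \cite{tataru,cnr}. The Gevrey case is $M_k=L^kk!^s$, with $s\geq0$ and $L>0$.

Let $\chi_{t,\tau}(z)=(x^t,\xi^t)$ be the solution of $\dot x=a_\xi$, $\dot\xi=-a_x$ which equals $z$ at time $\tau$, and let
\[
\psi_{t,\tau}(z)=\int_\tau^t\big(\xi^\sigma a_\xi(\sigma,x^\sigma,\xi^\sigma)-a(\sigma,x^\sigma,\xi^\sigma)\big)\,d\sigma .
\]
The \emph{expansion constant} $\Lambda$ of the flow is the infimum of the numbers $\Lambda'$ such that, for some $C$,
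\begin{equation}\label{Lambda}
|\chi_{t,\tau}(z)-\chi_{t,\tau}(z')|\leq\Lambda'|z-z'|+C,\qquad z,z'\in\rdd,\quad 0\leq\tau\leq t\leq T.
\end{equation}
If $A=\sup\|\nabla_z^2a\|$, the map $\chi_{t,\tau}$ has Lipschitz constant at most $e^{A(t-\tau)}$, so $1\leq\Lambda\leq e^{AT}$. For the harmonic oscillator $|z|^2/2$ plus a potential with bounded gradient, $\Lambda=1$ for every $T$.

We write $\pi(x,\xi)f(y)=e^{i\xi(y-x)}f(y-x)$, $\varphi(y)=\pi^{-d/4}e^{-|y|^2/2}$ and $V_\varphi f(z)=\la f,\pi(z)\varphi\ra$. Set $\bar s=\max\{s,1\}$ and
\begin{equation}\label{Omega}
\Omega_s(r)=
\begin{cases}
s\,r^{1/s}, & s\geq1,\\[2pt]
r\Big(\dfrac{\log(e+r)}{1-s}\Big)^{1-s}, & 0\leq s<1.
\end{cases}
\end{equation}
Let $X^s_L$ be the space of those $f\in\cS(\rd)$ for which
\[
\|f\|_{X^s_L}=\sup_{z\in\rdd}e^{\Omega_s(|z|/L)}|V_\varphi f(z)|<\infty .
\]
For $s\geq1/2$, a set is bounded in $S^s_s(\rd)$ exactly when its elements satisfy $|V_\varphi f(z)|\leq Ce^{-\eps|z|^{1/s}}$ with common constants $C,\eps>0$ (cf.\ \cite{GZ}). In particular $S^s_s=\bigcup_LX^s_L$ for $s\geq1$. Here is our main result.

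\begin{theorem}\label{main}
Let $0\leq s<\infty$, $L>0$, and assume {\bf (i)--(iii)} with $M_k=L^kk!^s$. Let $0\neq g\in X^s_L$. Then, for $f\in\cS(\rd)$ and $0\leq\tau\leq t\leq T$,
\begin{equation}\label{rap}
S(t,\tau)f=\int_{\rdd}e^{i\psi_{t,\tau}(z)}\,\pi(\chi_{t,\tau}(z))G(t,\tau,z,\cdot)\,\la f,\pi(z)g\ra\,dz,
\end{equation}
with a window $G$ having the following property. For every $L'>\Lambda L$ there is $C>0$ such that, for all $t,\tau,z$ and all multi-indices $\alpha$,
\begin{equation}\label{Gest}
\|\partial_z^\alpha G(t,\tau,z,\cdot)\|_{X^s_{L'}}\leq C^{|\alpha|+1}|\alpha|!^{\bar s}.
\end{equation}
\end{theorem}

The substitution $z\mapsto\chi_{\tau,0}(z)$ turns \eqref{rap} into the formula of \cite{cnr}. Thus the case $s=1$ contains \cite[Theorem 1.1]{cnr}, and adds to it the analyticity of $G$ in $z$ and an explicit rate. For instance, if the Hessian of $a$ is holomorphic and bounded for $|\im z|<R$, the evolved Gaussian packets decay like $e^{-\eps r}$ for every $\eps<R/\Lambda$. We complement the theorem with three results:
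\begin{itemize}
\item[\bf (a)] the optimal sparsity of the Gabor matrix, for every sequence $(M_k)$;
\item[\bf (b)] a characterization of Gevrey potentials and of quadratic ones;
\item[\bf (c)] the exact exponential rate for each potential with bounded gradient.
\end{itemize}

{\bf (a)} Define
\begin{gather}
\omega(r)=\sup_{k\geq2}\log^+\frac{r^k}{M_k}\in[0,\infty],\nonumber\\
\om(r)=\inf\Big\{\log n!+\sum_{j=1}^n\omega(r_j):\ n\geq1,\ r_j\geq0,\ \sum_{j=1}^nr_j\geq r\Big\}.\label{sharp}
\end{gather}
At distance $r$ from the graph of the flow, the Gabor matrix of $S(t,\tau)$ is bounded by $C\exp(-\om(r/\Lambda))$, up to factors arbitrarily close to $1$ inside and in front of $\om$ (Theorem \ref{kernel}). This is attained for every $(M_k)$, $T$ and $\Lambda$ (Theorem \ref{optimal}). In particular, the threshold $\Lambda L$ in Theorem \ref{main} cannot be lowered for any value of $s,L,\Lambda,T,d$. We make no claim at the endpoint $L'=\Lambda L$.

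{\bf (b)} Let $H=-\frac12\Delta+V(x)$. If $\nabla V$ is bounded, decay of type $\Omega_s$ holds \emph{if and only if} the Hessian of $V$ is uniformly Gevrey of order $s$. The assumption on $\nabla V$ can be omitted when $s=0$, and for no other $s$. Moreover, if the single solution $e^{-itH}\varphi$ stays bounded in $S^s_s$ on a time interval, for some $s<1$, then $V$ is a polynomial of degree at most two.

{\bf (c)} Suppose that $\nabla V$ is bounded, and let $R$ be the supremum of the radii of the tubes in which it is holomorphic and bounded. Then the best exponential rate for the Gabor matrix of $e^{-itH}$ on $[0,T]$ equals $R/\sqrt{1+T^2}$.

\smallskip
The proof starts from the parametrix with a frozen window and the Volterra equation for its error, as in \cite{tataru,mmt,cnrrough}. Iteration dominates the Gabor matrix by a sum over classical trajectories interrupted by jumps. A jump of length $r$ costs $e^{-\omega(r)}$ and the ordering of $n$ jumps in time costs $1/n!$, which explains \eqref{sharp}. To lose nothing in the length of the jumps we use a reproducing formula for the Gaussian whose kernel has arbitrarily small support. The same mechanism governs the tails of compound Poisson laws, cf.\ \cite[Section 26]{sato}. A logarithmic gain over analyticity was found earlier for elliptic equations with entire coefficients, by Dong and Wang \cite{dw} and by Dong, Hu and Wang \cite{dhw}.

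Section 2 contains the kernel estimate, which is specialized to Gevrey symbols in Section 3. Theorem \ref{main} is proved in Section 4. Sections 5, 6 and 7 deal with {\bf (a)}, {\bf (b)} and {\bf (c)} respectively.

\medskip
{\bf Notation.} For $z=(x,\xi)$ and $v=(p,q)$ we set $[z,v]=\xi p-xq$. The operator $\rho(v)=e^{ipq/2}\pi(v)$ has Weyl symbol $e^{i[v,\cdot]}$, and
\begin{equation}\label{heis}
\pi(z)\pi(v)=e^{i\xi p}\pi(z+v),\qquad \rho(z)\rho(v)=e^{i[z,v]/2}\rho(z+v).
\end{equation}
We have $|\la\pi(z)\varphi,\pi(w)\varphi\ra|=e^{-|z-w|^2/4}$, and the inversion formula \cite[Corollary 3.2.3]{book} reads
\begin{equation}\label{inv}
f=(2\pi)^{-d}\|g\|_{L^2}^{-2}\int_\rdd\la f,\pi(z)g\ra\,\pi(z)g\,dz.
\end{equation}
The modulus of the Gabor matrix is denoted by
\[
K_{t,\tau}(w,z)=|\la S(t,\tau)\pi(z)\varphi,\pi(w)\varphi\ra|\leq1 .
\]
We omit the index $\tau$ when $\tau=0$. Finally $\la z\ra=(1+|z|^2)^{1/2}$, and $\sim$ means that the ratio tends to $1$.

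\section{Kernel estimates along broken trajectories}
The function $\omega$ is nondecreasing, and $e^{-\omega(r)}\leq M_kr^{-k}$ for every $k\geq2$. It vanishes on $[0,r_0]$, where $r_0=\inf M_k^{1/k}$. Hence $\om(r)\to\infty$ as $r\to\infty$ and, for some $B>0$,
\begin{equation}\label{rlogr}
\om(r)\leq\log\big(\lceil r/r_0\rceil!\big)\leq Br\log r,\qquad r\geq2.
\end{equation}

\begin{theorem}\label{kernel}
Assume {\bf (i)--(iii)}. For every $\Lambda_1>\Lambda$ and $0<\eps<1$ there is $C>0$ such that, for $w,z\in\rdd$ and $0\leq\tau\leq t\leq T$,
\[
K_{t,\tau}(w,z)\leq C\exp\Big(-(1-\eps)\,\om\big(|w-\chi_{t,\tau}(z)|/\Lambda_1\big)\Big).
\]
\end{theorem}

\begin{proof}
Set $b_{t,z}(Y)=a(t,z+Y)-a(t,z)-\nabla_za(t,z)\cdot Y$. Let $z^t=(x^t,\xi^t)=\chi_{t,\tau}(z)$, $\psi=\psi_{t,\tau}(z)$ and $\Phi(t)=e^{i\psi}\pi(z^t)\varphi$. Then
\[
D_t\Phi=e^{i\psi}\pi(z^t)\big(\dot\psi-\xi^t\dot x^t+\dot\xi^ty-\dot x^tD_y\big)\varphi,\qquad
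a^w\Phi=e^{i\psi}\pi(z^t)\,a(t,z^t+\cdot)^w\varphi .
\]
Therefore $(D_t+a^w)\Phi=e^{i\psi}\pi(z^t)b^w_{t,z^t}\varphi$, as in \cite[Section 3]{cnr}, and Duhamel's formula gives
\begin{equation}\label{duhamel}
S(t,\tau)\pi(z)\varphi=\Phi(t)-i\int_\tau^te^{i\psi_{\sigma,\tau}(z)}S(t,\sigma)\pi(z^\sigma)b^w_{\sigma,z^\sigma}\varphi\,d\sigma .
\end{equation}
We expand the error by means of the following result, proved at the end of the section.

\begin{proposition}\label{jump}
Let $0<\delta\leq1$. Then $b^w_{t,z}\varphi=\int c_{t,z}(v)\rho(v)\varphi\,dv$, where
\[
|c_{t,z}(v)|\leq J(v):=C_\delta\exp\big(-\omega((|v|-2\delta)_+)\big)
\]
and $C_\delta$ depends only on $d,\delta,C_0,M_2$. If $a=|\xi|^2/2+V(x)$, then moreover $c_{t,z}(p,q)=0$ for $|p|>\delta$.
\end{proposition}

From \eqref{duhamel} we obtain
\[
K_{t,\tau}(w,z)\leq e^{-|w-\chi_{t,\tau}(z)|^2/4}+\int_\tau^t\!\!\int_\rdd J(v)K_{t,\sigma}(w,\chi_{\sigma,\tau}(z)+v)\,dv\,d\sigma .
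\]
We iterate this inequality. With $\mu=T\|J\|_{L^1}<\infty$, the remainder after $n$ steps is at most $\mu^n/n!$, because $K\leq1$. Hence
\begin{equation}\label{series}
K_{t,\tau}(w,z)\leq\sum_{n\geq0}\ \int\limits_{\tau<\sigma_1<\dots<\sigma_n<t}\ \int\limits_{(\rdd)^n}e^{-|w-Z(t)|^2/4}\prod_{j=1}^nJ(v_j)\,dv\,d\sigma .
\end{equation}
Here $Z(\cdot)$ is the right-continuous path which starts from $z$ at time $\tau$, jumps by $v_j$ at time $\sigma_j$, and follows the flow between jumps.

Fix $\Lambda<\Lambda'<\Lambda_1$. We claim that
\begin{equation}\label{dev}
|Z(t)-\chi_{t,\tau}(z)|\leq\Lambda'\sum_{j=1}^n|v_j|+C_1,
\end{equation}
with $C_1$ independent of the path, and in particular of $n$. Choose $\Lambda''>\Lambda$ and an integer $m$ with $\Lambda''e^{AT/m}\leq\Lambda'$, and set $t_l=\tau+l(t-\tau)/m$. Removing the jumps one at a time, starting from the last one, we find
\[
|Z(t_l)-\chi_{t_l,t_{l-1}}(Z(t_{l-1}))|\leq e^{AT/m}\sum_{t_{l-1}<\sigma_j\leq t_l}|v_j| .
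\]
Now \eqref{dev} follows by applying \eqref{Lambda}, with $\Lambda''$, to each of the $m$ terms in
\[
Z(t)-\chi_{t,\tau}(z)=\sum_{l=1}^m\Big(\chi_{t,t_l}(Z(t_l))-\chi_{t,t_l}\big(\chi_{t_l,t_{l-1}}(Z(t_{l-1}))\big)\Big).
\]

Let $r=|w-\chi_{t,\tau}(z)|$ and $r_j=(|v_j|-2\delta)_+$. By \eqref{dev},
\begin{equation}\label{split}
r\leq|w-Z(t)|+\Lambda'\sum_{j=1}^nr_j+3\delta\Lambda'n+C_1 .
\end{equation}
Set $\gamma=(1-\Lambda'/\Lambda_1)/3$ and fix $\delta$ so small that $3\delta\Lambda'(B+1)\leq\gamma$. Since $K\leq1$, we may assume that $r$ is large, and in particular that $C_1\leq\gamma r$. By \eqref{split}, every path satisfies one of the conditions
\[
|w-Z(t)|\geq\gamma r,\qquad n\geq(B+1)r,\qquad \sum_jr_j\geq r/\Lambda_1 .
\]
The paths of the first kind contribute at most $e^{\mu-\gamma^2r^2/4}$ to \eqref{series}. Those of the second kind contribute at most
\[
\sum_{n\geq(B+1)r}\frac{\mu^n}{n!}\leq r^{-(B+1)r}e^{\mu r}.
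\]
For large $r$ both quantities are at most $e^{-\om(r)}$, by \eqref{rlogr}. For the paths of the third kind, \eqref{sharp} gives
\[
\frac1{n!}\prod_je^{-\omega(r_j)}\leq e^{-(1-\eps)\om(r/\Lambda_1)}\,\frac1{n!^\eps}\prod_je^{-\eps\omega(r_j)} .
\]
Their contribution is therefore at most
\[
e^{-(1-\eps)\om(r/\Lambda_1)}\sum_{n\geq1}\frac1{n!^\eps}\Big(TC_\delta\int_\rdd e^{-\eps\omega((|v|-2\delta)_+)}dv\Big)^n,
\]
and this series converges.
\end{proof}

\begin{remark}\label{rem}
After \eqref{series}, the flow entered only through \eqref{split}. Thus the theorem holds for $\Lambda_1>\Lambda'\geq1$ whenever \eqref{split} holds for the paths whose jumps lie in the supports of the functions $c_{t,z}$. Its constant then depends only on $d,T,C_0,(M_k),\eps,\Lambda_1,\Lambda',C_1$. We shall use this for $a=Q(z)+V(x)$, where $Q$ is a quadratic form with linear flow $F_t$ and $\nabla V$ is bounded. In this case variation of constants gives
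\begin{equation}\label{voc}
\Big|Z(t)-F_{t-\tau}z-\sum_jF_{t-\sigma_j}v_j\Big|\leq C(Q,T)\|\nabla V\|_{L^\infty}.
\end{equation}
In particular $\chi_{t,\tau}-F_{t-\tau}$ is bounded.
\end{remark}

\begin{proof}[Proof of Proposition \ref{jump}]
Take a radial $\theta\in C_c^\infty(\{|v|<\delta\})$ with $\int\theta(v)e^{-|v|^2/4}dv=1$. For $v=(p,q)$ we have
\[
\rho(v)\varphi(y)=\varphi(y)\,e^{-|v|^2/4}\exp\big(y(p+iq)-(p+iq)^2/4\big).
\]
The last factor is holomorphic in $p+iq$, so the mean value property yields
\begin{equation}\label{repro}
\varphi=\int_\rdd\theta(v)\rho(v)\varphi\,dv .
\end{equation}
Let $\Theta(Y)=(2\pi)^{-2d}\int\theta(v)e^{i[v,Y]}dv$. Then $\Theta\in\cS(\rdd)$ and $\theta(v)=\int\Theta(Y)e^{-i[v,Y]}dY$.

Consider first a Schwartz symbol $b(Y)=\int\beta(h)e^{i[h,Y]}dh$, so that $b^w=\int\beta(h)\rho(h)\,dh$. By \eqref{heis} and \eqref{repro}, $b^w\varphi=\int c(v)\rho(v)\varphi\,dv$ with $c(v)=\int\beta(h)\theta(v-h)e^{i[h,v]/2}dh$, that is,
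\begin{equation}\label{c}
c(v)=\int_\rdd b(Y+v/2)\,\Theta(Y)e^{-i[v,Y]}\,dY .
\end{equation}
The expansion with coefficients \eqref{c} remains valid for $b=b_{t,z}$. Indeed, all derivatives of $b$ are $O(\la Y\ra^2)$. If we multiply $b$ by smooth cut-offs $\phi(Y/n)$, integration by parts shows that the coefficients decay rapidly in $v$, uniformly in $n$, and we can let $n\to\infty$.

Since $|b_{t,z}(Y)|\leq C_0M_2|Y|^2/2$, the function $c=c_{t,z}$ is uniformly bounded for $|v|\leq3\delta$. Let $|v|>2\delta$, and let $\nu$ be the unit vector with $[v,\nu]=|v|$. Then $\Theta(Y)e^{-i[v,Y]}=(i\nu\cdot\nabla_Y)^k\Theta_k(Y)$, where
\[
\Theta_k(Y)=(2\pi)^{-2d}e^{-i[v,Y]}\int_\rdd\frac{\theta(h)}{(|v|-[h,\nu])^k}\,e^{i[h,Y]}\,dh .
\]
The function $\lambda\mapsto(|v|-\lambda)^{-k}$ is holomorphic and bounded by $(|v|-2\delta)^{-k}$ in the disc $|\lambda|\leq2\delta$. By Cauchy's inequalities, its derivatives of order at most $2d+2$ are bounded on $[-\delta,\delta]$ by $C(|v|-2\delta)^{-k}$, with $C=C(d,\delta)$ independent of $k$. Hence $\|\Theta_k\|_{L^1}\leq C(|v|-2\delta)^{-k}$. Integrating by parts $k$ times in \eqref{c} and using {\bf (ii)}, we get
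\[
|c(v)|\leq CC_0M_k(|v|-2\delta)^{-k},\qquad k\geq2 .
\]
The case $k=2$ shows that $c$ is bounded on $\rdd$. Since $e^{-\omega(r)}=\min\{1,\inf_kM_kr^{-k}\}$, the estimate follows.

If $a=|\xi|^2/2+V(x)$, then $b_{t,z}(y,\eta)$ is a polynomial in $\eta$. The last assertion holds because $\int\eta^\alpha\Theta(y,\eta)e^{ip\eta}d\eta=0$ for $|p|>\delta$.
\end{proof}

\section{A special case: Gevrey symbols}
We shall use two elementary properties of the functions \eqref{Omega}:
\begin{equation}\label{regvar}
\Omega_s(r)\geq r^{1/\bar s},\qquad \Omega_s(\lambda r)\sim\lambda^{1/\bar s}\,\Omega_s(r)\quad(r\to\infty,\ \lambda>0).
\end{equation}

\begin{theorem}\label{gevrey}
If $M_k=L^kk!^s$, then $\om(r)\sim\Omega_s(r/L)$ as $r\to\infty$. Consequently, under {\bf (i)--(iii)}, for every $L'>\Lambda L$ there is $C>0$ such that
\[
K_{t,\tau}(w,z)\leq C\exp\big(-\Omega_s(|w-\chi_{t,\tau}(z)|/L')\big).
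\]
\end{theorem}

\begin{proof}
The second assertion follows from the first, Theorem \ref{kernel} and \eqref{regvar}. To prove the first we may take $L=1$. If $s=0$, then $\omega$ vanishes on $[0,1]$ and is infinite elsewhere, so $\om(r)=\log(\lceil r\rceil!)\sim r\log r$.

Let $s>0$. We have $\omega(r)\leq sr^{1/s}$, and $\omega(r)\sim sr^{1/s}$ by Stirling's formula. Thus $\omega(r)\geq(1-\eps)sr^{1/s}-C_\eps$. Since $\log n!-C_\eps n\geq(1-\eps)n\log n-C'_\eps$, we deduce that
\[
\om(r)\sim\inf\Big\{n\log n+s\sum_{j=1}^nr_j^{1/s}:\ n\geq1,\ \sum_jr_j\geq r\Big\}.
\]
For $s\geq1$ this infimum equals $sr^{1/s}$, by subadditivity. For $0<s<1$, by convexity, it is the infimum over $n$ of
\begin{equation}\label{twoterms}
n\log n+s\,r\,(r/n)^{1/s-1}.
\end{equation}
If $n\leq r^{1-\eps}$, the second term exceeds $\Omega_s(r)$ for large $r$. If $n>r^{1-\eps}$, the inequality between arithmetic and geometric means, with weights $1-s$ and $s$, bounds \eqref{twoterms} from below by
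\[
r\Big(\frac{\log n}{1-s}\Big)^{1-s}\geq r\Big(\frac{(1-\eps)\log r}{1-s}\Big)^{1-s}.
\]
Finally, for $n=\lceil r((1-s)/\log r)^s\rceil$ the two terms in \eqref{twoterms} are asymptotic to $(1-s)\Omega_s(r)$ and $s\Omega_s(r)$.
\end{proof}

Unlike $r^{1/s}$ with $s<1$, the weights $\Omega_s$ are almost subadditive.

\begin{lemma}\label{subadd}
Given $0<\lambda<1$ and $C_1\geq0$, there are $\eps\in(0,1)$ and $C>0$ such that
\[
\Omega_s\big(\lambda(r+r'+C_1)\big)\leq(1-\eps)\big(\Omega_s(r)+\Omega_s(r')\big)+C,\qquad r,r'\geq0 .
\]
\end{lemma}

\begin{proof}
By \eqref{regvar} it suffices to show that $\Omega_s(r)+\Omega_s(r')\geq(1-o(1))\Omega_s(\varrho)$ as $\varrho=r+r'\to\infty$. This is clear for $s\geq1$. For $s<1$ the ratio $\Omega_s(r)/r$ is increasing. Hence, for $\gamma>0$, we have $\Omega_s(r)\geq(r-\gamma\varrho)\Omega_s(\gamma\varrho)/(\gamma\varrho)$, and the same holds for $r'$. The sum is at least $(1-2\gamma)\Omega_s(\gamma\varrho)/\gamma\sim(1-2\gamma)\Omega_s(\varrho)$, and $\gamma$ is arbitrarily small.
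\end{proof}

\begin{lemma}\label{schur}
Let $L_0>0$, $0<L_1<L_2$, and let $\ell:\rdd\to\rdd$ satisfy $|\ell(v)|\leq(L_1/L_0)|v|+C_1$. Let $P$ be a continuous operator on $\cS(\rd)$ such that, for some integer $n\geq0$,
\[
|\la P\pi(v)\varphi,\pi(w)\varphi\ra|\leq(n+|v|)^n\exp\big(-\Omega_s(|w-\ell(v)|/L_1)\big).
\]
Then $P:X^s_{L_0}\to X^s_{L_2}$ has norm at most $C^{n+1}n!^{\bar s}$, with $C=C(d,s,L_0,L_1,L_2,C_1)$.
\end{lemma}

\begin{proof}
We have $|w|/L_2\leq(L_1/L_2)\big(|w-\ell(v)|/L_1+|v|/L_0+C_1/L_1\big)$. By \eqref{inv}, Lemma \ref{subadd} and \eqref{regvar},
\[
e^{\Omega_s(|w|/L_2)}|V_\varphi(Pf)(w)|\leq C\|f\|_{X^s_{L_0}}\int_\rdd(n+|v|)^ne^{-\eps(|v|/L_0)^{1/\bar s}}dv .
\]
The integral is at most $C^{n+1}n!^{\bar s}$.
\end{proof}

\section{Proof of the main result (Theorem \ref{main})}
We write $\chi=\chi_{t,\tau}$ and $\psi=\psi_{t,\tau}$. All constants below are independent of $t,\tau,z$. Following \cite{cnr}, we set
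\[
W_z=e^{-i\psi(z)}\pi(\chi(z))^*S(t,\tau)\pi(z).
\]
Applying $S(t,\tau)$ to \eqref{inv} gives \eqref{rap} with $G=(2\pi)^{-d}\|g\|_{L^2}^{-2}W_zg$. We have to prove \eqref{Gest}.

We first recall the classical majorant argument for Gevrey maps. For a smooth map $f$, put $N_n(f)=\|D^nf\|/n!^{\bar s}$ at a given point. If $n_1,\dots,n_j\geq1$ have sum $n$, then $j!\,n_1!\cdots n_j!\leq n!$. Since $\bar s\geq1$, the Fa\`a di Bruno formula gives
\begin{equation}\label{faa}
N_n(f_1\circ f_2)\leq\sum_{j=1}^nN_j(f_1)\sum_{n_1+\dots+n_j=n}N_{n_1}(f_2)\cdots N_{n_j}(f_2).
\end{equation}
In particular, bounds of the form $N_n\leq C^n$, $n\geq1$, are preserved by composition.

By {\bf (ii)} and polarization, the Hamiltonian vector field satisfies $N_n\leq B_1^n$ for $n\geq1$, with some $B_1$. Thus $m_n(t)=N_n(\chi_{t,\tau})$ satisfies
\[
m_n(t)\leq\delta_{n1}+\int_\tau^t\sum_{j=1}^nB_1^j\sum_{n_1+\dots+n_j=n}m_{n_1}(\sigma)\cdots m_{n_j}(\sigma)\,d\sigma .
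\]
The Taylor coefficients in $\lambda$ of the solution of $\dot y=B_1y/(1-B_1y)$, $y(\tau)=\lambda$, satisfy the corresponding equalities. Since $0$ is an equilibrium, this solution is holomorphic and bounded for $\lambda$ in a fixed disc and $0\leq t-\tau\leq T$. By induction on $n$ and Gronwall's inequality,
\begin{equation}\label{flow}
N_n(\chi)\leq C^n,\qquad n\geq1 .
\end{equation}

Now fix $z=(x,\xi)$ and write $\chi(z)=(x',\xi')$. For $h=(p,q)$ let $\ell(h)=\chi(z+h)-\chi(z)=(p',q')$. By \eqref{heis},
\begin{equation}\label{factor}
W_{z+h}g=\mathcal G(\vartheta(h),\ell(h),h),\qquad \mathcal G(\vartheta,\ell,h):=e^{-i\vartheta}\pi(\ell)^*W_z\pi(h)g,
\end{equation}
where $\vartheta(h)=\psi(z+h)-\psi(z)-\xi'p'+\xi p$. We have $d\psi_{t,\tau}=\xi^tdx^t-\xi\,dx$, since both sides vanish at $t=\tau$ and have the same time derivative. Therefore $d\vartheta=q'dp'-q\,dp$. By \eqref{flow}, the map $h\mapsto(\vartheta(h),\ell(h),h)$, which vanishes at $h=0$, satisfies $N_n\leq C^n$ at that point.

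The function $\mathcal G$ is smooth with values in $\cS(\rd)$. In view of \eqref{faa} and \eqref{factor}, it remains to show that its partial derivatives of order $n\geq0$ at the origin are bounded in $X^s_{L'}$ by $C^{n+1}n!^{\bar s}$. Choose $L_0>L$ and $L_1,L_2$ with $\Lambda L_0<L_1<L_2<L'$. By Theorem \ref{gevrey},
\[
|\la W_z\pi(v)\varphi,\pi(w)\varphi\ra|=K_{t,\tau}(\chi(z)+w,z+v)\leq Ce^{-\Omega_s(|w-\ell(v)|/L_1)},
\]
and $|\ell(v)|\leq(L_1/L_0)|v|+C$ by \eqref{Lambda}. Lemma \ref{schur} shows that the operators $W_z:X^s_{L_0}\to X^s_{L_2}$ are uniformly bounded.

Next, up to a unimodular factor independent of $h$,
\[
\la\pi(h)\pi(v)\varphi,\pi(w)\varphi\ra=e^{i[h,v]}\la\pi(h)\varphi,\pi(w-v)\varphi\ra .
\]
The last bracket is the exponential of a quadratic form in $(h,w-v)$, of modulus $e^{-|w-v|^2/4}$ at $h=0$. It is therefore bounded by $Ce^{-|w-v|^2/8}$ for $h$ in the complex unit polydisc. By Cauchy's inequalities and Leibniz' rule, the operator $P=\partial_h^\alpha\pi(h)|_{h=0}$, $|\alpha|=n$, satisfies
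\[
|\la P\pi(v)\varphi,\pi(w)\varphi\ra|\leq C(n+|v|)^ne^{-|w-v|^2/8}.
\]
The same argument applies to the derivatives of $\pi(h)^*$. By Lemma \ref{schur} with $\ell(v)=v$, all these operators map $X^s_L\to X^s_{L_0}$ and $X^s_{L_2}\to X^s_{L'}$ with norm at most $C^{n+1}n!^{\bar s}$. Composing along
\[
X^s_L\to X^s_{L_0}\to X^s_{L_2}\to X^s_{L'}
\]
gives the required bound on the derivatives of $\mathcal G$. \qed

\section{Optimal sparsity}
\begin{theorem}\label{optimal}
Let $(M_k)$, $T>0$, $\Lambda\geq1$ and $d\geq1$ be given. There are a symbol satisfying {\bf (i)--(iii)}, with expansion constant $\Lambda$, a constant $c>0$ and points $w_l\to\infty$ such that
\[
K_T(w_l,0)\geq c\exp\big(-(1+1/l)\,\om(|w_l|/\Lambda)\big),\qquad l\geq1 .
\]
\end{theorem}

\begin{proof}
It is enough to take $d=1$, as the symbol may be chosen independent of the other variables. Let $\beta_1,\beta_2\geq0$ be continuous, with integral $1$, and supported in $[0,T/2]$ and $[T/2,T]$ respectively. Set
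\[
a(t,x,\xi)=\beta_1(t)V(x)-\beta_2(t)(\log\Lambda)\,x\xi ,
\]
where $V$ is real, $|V|\leq1/2$ and $|V^{(k)}|\leq M_k$ for $k\geq2$. Then $V'$ is bounded, so the expansion constant is $\Lambda$, and $S(T,0)f(x)=\Lambda^{1/2}(e^{-iV}f)(\Lambda x)$. Hence $K_T((0,\Lambda r),0)=c|I(V,r)|$, where
\[
I(V,r)=\int_\bR e^{-iV(x)-irx}\,\Gamma(x)\,dx
\]
and $\Gamma$ is the probability density proportional to $\varphi(x)\varphi(x/\Lambda)$. Note that $|I(V,r)-I(\tilde V,r)|\leq\|V-\tilde V\|_{L^\infty}$.

Let $U$ be real with $|U|\leq1/2$, so that $|I(U,0)|\geq1/2$. Let $0<\kappa\leq1$ and $\eps>0$. We claim that for all large $r$ there is a real function $P$ with $|P|\leq\kappa$, $|P^{(k)}|\leq\kappa M_k$ for $k\geq2$, and
\begin{equation}\label{hump}
|I(U+P,r)|\geq2e^{-(1+\eps)\om(r)} .
\end{equation}
Choose $r_1,\dots,r_n$ with sum $r$ and $\log n!+\sum\omega(r_j)\leq\om(r)+1$. For $\alpha\in[0,2\pi]^n$ put
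\[
P_\alpha(x)=\sum_{j=1}^nc_j\cos(r_jx+\alpha_j),\qquad c_j=\frac\kappa n\,e^{-\omega(r_j)} .
\]
These functions satisfy the required bounds, because $r^ke^{-\omega(r)}\leq M_k$. In terms of the Bessel function $\mathrm J_1$,
\[
\frac1{2\pi}\int_0^{2\pi}e^{-ic_j\cos(r_jx+\alpha_j)}e^{-i\alpha_j}d\alpha_j=-i\,\mathrm J_1(c_j)e^{ir_jx},
\]
and $\mathrm J_1(c_j)\geq c_j/4$ since $0\leq c_j\leq1$. The mean of $e^{-i\sum\alpha_j}I(U+P_\alpha,r)$ over $\alpha$ is thus $(-i)^nI(U,0)\prod_j\mathrm J_1(c_j)$. Consequently, for some $\alpha$,
\[
|I(U+P_\alpha,r)|\geq\frac12\Big(\frac\kappa{4n}\Big)^n\prod_je^{-\omega(r_j)}\geq c_{\kappa,\eps}\,e^{-(1+\eps/2)\om(r)} .
\]
Here we used that $(\kappa/4n)^nn!^{1+\eps/2}$ is bounded away from zero. Since $\om(r)\to\infty$, the claim follows.

Start with $V_0=0$ and $\kappa_1=1/4$. At step $l$, apply \eqref{hump} with $U=V_{l-1}$, $\kappa=\kappa_l$, $\eps=1/l$ and some $r=\varrho_l\geq l$. Set
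\[
V_l=V_{l-1}+P,\qquad \gamma_l=e^{-(1+1/l)\om(\varrho_l)},\qquad \kappa_{l+1}=\tfrac12\min\{\kappa_l,\gamma_l\}.
\]
Since $\sum\kappa_l\leq1/2$, all $V_l$ and their limit $V$ are admissible. Moreover $\|V-V_l\|_{L^\infty}\leq\gamma_l$, so $|I(V,\varrho_l)|\geq\gamma_l$. We take $w_l=(0,\Lambda\varrho_l)$.
\end{proof}

For $\Lambda=1$ the time-independent symbol $V(x)/T$ serves equally well.

\begin{corollary}\label{threshold}
Let $M_k=L^kk!^s$, let $a$ be the above symbol, and let $g=\varphi$. If $L'<\Lambda L$, then $S(T,0)$ has no representation \eqref{rap} with $G$ bounded in $X^s_{L'}$.
\end{corollary}

\begin{proof}
Applying such a representation to $f=\varphi$ would give
\[
K_T(w,0)\leq C\int_\rdd e^{-\Omega_s(|w-\chi_T(z)|/L')}e^{-|z|^2/4}\,dz .
\]
Let $L'<L''<\Lambda L$. Since $|w|\leq|w-\chi_T(z)|+C\la z\ra$ and $\Omega_s(r)=o(r^2)$, Lemma \ref{subadd} yields $K_T(w,0)\leq Ce^{-\Omega_s(|w|/L'')}$. This contradicts Theorem \ref{optimal}, by Theorem \ref{gevrey} and \eqref{regvar}.
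\end{proof}

\section{Characterization of the potential}
In the last two sections $H=-\frac12\Delta+V(x)$, where $V$ is real and smooth, with bounded derivatives of every order $\geq2$. Thus $S(t,0)=e^{-itH}$.

\begin{theorem}\label{converse}
{\rm (a)} If $e^{-itH}\varphi$, $0\leq t\leq T$, is bounded in $X^0_L$, then $\widehat V$ is supported in $\{|\xi|\leq2L\}$. If it is bounded in $S^s_s(\rd)$ for some $1/2\leq s<1$, then $V$ is a polynomial of degree at most two.

{\rm (b)} Let $s\geq0$. If $s>0$, assume that $\nabla V$ is bounded. Then the estimate
\begin{equation}\label{Vs}
|\partial^\alpha V(x)|\leq C^{|\alpha|}|\alpha|!^s,\qquad|\alpha|\geq2,\quad x\in\rd,
\end{equation}
holds for some $C$ if and only if, for some $C,L>0$,
\begin{equation}\label{Ks}
K_t(w,z)\leq Ce^{-\Omega_s(|w-\chi_t(z)|/L)},\qquad w,z\in\rdd,\quad0\leq t\leq T .
\end{equation}
\end{theorem}

For the multiplier $e^{-itV}$ one reads $\im V$ from the modulus of the solution in the complex domain, as in \cite[Section 4]{cnribero}. In the presence of the Laplacian the solution may have complex zeros, and we use a local energy estimate instead. Let $\cT_R=\{\zeta\in\mathbb C^d:|\im\zeta|<R\}$, $0<R\leq\infty$.

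\begin{lemma}\label{complex}
Let $x_0\in\rd$. Suppose that $u(t)=e^{-itH}\pi(x_0,0)\varphi$, $0\leq t\leq T$, extends to a locally bounded family of holomorphic functions on $\cT_R$. Then $V$ extends holomorphically to $\cT_R$.

Let $\mathcal B\subset\cT_R$ be a closed ball with centre $\zeta_0$ and radius $\delta\leq1$, and let $\mathcal B^*$ be its complex conjugate. If $m\geq3$ and
\[
|u(t,\zeta)|^2\leq e^m|u(0,\zeta')|^2,\qquad\zeta,\zeta'\in\mathcal B\cup\mathcal B^*,\quad0\leq t\leq T,
\]
then $|\im V(\zeta_0)|\leq Cm^2\delta^{-2}$, where $C$ depends only on $d$ and $T$.
\end{lemma}

\begin{proof}
By Vitali's theorem, $t\mapsto u(t)$ is continuous for the locally uniform convergence in $\cT_R$. On $\rd$ we have
\begin{equation}\label{quot}
iV\int_0^tu(\sigma)\,d\sigma=u(0)-u(t)+\frac i2\int_0^t\Delta u(\sigma)\,d\sigma .
\end{equation}
As $t\to0$, the mean $t^{-1}\int_0^tu$ converges locally uniformly to $u(0)$, which has no zeros. Hence \eqref{quot} extends $V$ to each member of an exhaustion of $\cT_R$ by relatively compact convex open sets, and so to $\cT_R$. The identity \eqref{quot} persists there. Thus $\partial_tu=\frac i2\Delta u-iVu$ in $\cT_R$, where now $\Delta=\sum\partial_{\zeta_j}^2$. Since $\bar u$ is antiholomorphic, $\bar u\Delta u=\Delta|u|^2$. With $h=\im V$ we obtain
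\[
\partial_t|u|^2=2h|u|^2-\im\Delta|u|^2 .
\]

Let $\mathcal B'$ be a ball with centre $\zeta'$ and radius $\varrho$, contained in $\mathcal B$ or in $\mathcal B^*$. Set $\phi=1-|\zeta-\zeta'|^2/\varrho^2$ and, using the Lebesgue measure of $\mathbb C^d$,
\[
E(t)=\int_{\mathcal B'}\phi^m|u(t)|^2,\qquad E_*=\sup_{0\leq t\leq T}\int_{\mathcal B'}|u(t)|^2 .
\]
We have $|\Delta\phi^m|\leq m^2\varrho^{-2}\phi^{m-2}$. Integration by parts and H\"older's inequality give
\[
E'\geq\Big(2\inf_{\mathcal B'}h-m^2\varrho^{-2}(E_*/E)^{2/m}\Big)E .
\]
The mean of $\phi^m$ on $\mathcal B'$ is at least $4^{-d}(3/4)^m$, so the hypothesis yields $E_*\leq C_d^mE(0)$. Let $\lambda=2\inf_{\mathcal B'}h-C_d^2m^2\varrho^{-2}$. Then $E'\geq\lambda E$ whenever $E\geq E(0)$. If $\lambda>0$, it follows that $e^{\lambda T}E(0)\leq E(T)\leq C_d^mE(0)$. In all cases $\lambda\leq m(\log C_d)/T$, whence
\begin{equation}\label{inf}
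\inf_{\mathcal B'}h\leq Cm^2\varrho^{-2}.
\end{equation}

We pass to a pointwise bound by the usual choice of a doubling point. We may assume $h(\zeta_0)\neq0$. Let $\zeta_1$ maximize $\operatorname{dist}(\zeta,\partial\mathcal B)^2|h(\zeta)|$ on $\mathcal B$, and let $\delta_1=\operatorname{dist}(\zeta_1,\partial\mathcal B)$. Then $|h|\leq4|h(\zeta_1)|$ within distance $\delta_1/2$ of $\zeta_1$. As $h$ is harmonic, $|h-h(\zeta_1)|\leq|h(\zeta_1)|/2$ on the ball with centre $\zeta_1$ and radius $c_d\delta_1$. Since $h(\bar\zeta)=-h(\zeta)$, we have $h\geq|h(\zeta_1)|/2$ on this ball or on its conjugate. Now \eqref{inf} gives $\delta^2|h(\zeta_0)|\leq\delta_1^2|h(\zeta_1)|\leq Cm^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $u$ be as in the lemma. By \eqref{inv}, $u(t)$ extends holomorphically wherever the following integral converges locally uniformly, and with $y=\im\zeta$ we have
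\begin{equation}\label{ext}
|u(t,\zeta)|\leq e^{|y|^2/2}\int_\rdd|V_\varphi u(t)(x,\xi)|\,e^{|\xi||y|-|\re\zeta-x|^2/2}\,dx\,d\xi .
\end{equation}
Suppose that
\begin{equation}\label{freq}
|V_\varphi u(t)(x,\xi)|\leq Ce^{-\Omega_s(|\xi|/L)},\qquad0\leq t\leq T,
\end{equation}
with $0\leq s<1$. Put $r_y=L\exp\big((1-s)(L(|y|+1))^{1/(1-s)}\big)$. For $r\geq r_y$ we have $\Omega_s(r/L)\geq r(|y|+1)$. Hence $r|y|-\Omega_s(r/L)\leq(|y|+1)r_y-r$ for all $r\geq0$. Thus $u(t)$ is entire and $\log|u(t,\zeta)|\leq C+|y|^2/2+(|y|+1)r_y$. Lemma \ref{complex}, with $\delta=1$, shows that $V$ is entire and
\begin{equation}\label{growth}
|\im V(x+iy)|\leq C\la x-x_0\ra^4\la y\ra^4\exp\big(2(1-s)(L(|y|+2))^{1/(1-s)}\big).
\end{equation}
Recall that, by the Cauchy--Riemann equations and the gradient estimate for harmonic functions, $|\nabla V|$ at the centre of a ball is controlled by the supremum of $|\im V|$ on that ball.

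(a) Here \eqref{freq} holds with $s=0$ and $x_0=0$. By \eqref{growth}, $|\nabla V(\zeta)|\leq C\la\zeta\ra^8e^{2L|\im\zeta|}$, and the Paley--Wiener--Schwartz theorem gives the first assertion. A bounded subset of $S^s_s$, $s<1$, is bounded in $X^0_L$ for every $L>0$. In that case $\widehat V$ is supported at the origin, so $V$ is a polynomial with bounded Hessian.

(b) Theorem \ref{gevrey} shows that \eqref{Vs} implies \eqref{Ks}. Assume \eqref{Ks}. If $s=0$, then $\widehat V$ has compact support by (a), and Bernstein's inequality applied to the second derivatives gives \eqref{Vs}.

Let $s>0$. Since $\nabla V$ is bounded, so is $\chi_t(x_0,0)-(x_0,0)$. Hence \eqref{freq} holds uniformly in $x_0$, with a larger $L$. If $s<1$ we choose $x_0=x$ in \eqref{growth} and obtain $|\nabla V(x+iy)|\leq C\exp(C|y|^{1/(1-s)})$. Cauchy's inequalities on polydiscs of radius $|\alpha|^{1-s}$ then yield \eqref{Vs}.

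If $s\geq1$, differentiating \eqref{inv} and using \eqref{freq} gives $|\partial_x^\alpha u(t,x)|\leq C^{|\alpha|+1}|\alpha|!^s$, uniformly in $t,x,x_0$. Multiplying $u$ by $e^{itV(x_0)}$, we may assume $V(x_0)=0$. The equation then gives $|\partial_tu(t,x_0)|\leq C$. So there is $t_0>0$, independent of $x_0$, with $|\int_0^{t_0}u(t,x_0)\,dt|\geq t_0\pi^{-d/4}/2$. Formula \eqref{quot} with $t=t_0$ expresses $V$ near $x_0$ as a quotient of two functions with uniform Gevrey bounds. By \eqref{faa} and Leibniz' rule, \eqref{Vs} holds at $x_0$ with a constant independent of $x_0$.
\end{proof}

The assumption on $\nabla V$ in (b) cannot be dropped.

\begin{proposition}
Let $d=1$ and $s>0$. There is a potential $V$ which satisfies \eqref{Ks}, but does not satisfy \eqref{Vs} for any Gevrey order.
\end{proposition}

\begin{proof}
Take $0\neq\phi\in\cS(\bR)$ with $\widehat\phi$ even, nonnegative and supported in $\{1\leq|\xi|\leq2\}$. Let
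\[
V(x)=\frac{x^2}2+P(x),\qquad P=\sum_{l\geq1}P_l,\qquad P_l(x)=e^{-l^2}\phi(e^l(x-x_l)).
\]
For any choice of the points $x_l$, all derivatives of $P$ are bounded. The spectra of the $P_l$ are separated, so $P_l$ is the convolution of $P$ with an $L^1$-normalized dilate of a fixed Schwartz function. Hence $\|P^{(2l)}\|_{L^\infty}\geq c\|P_l^{(2l)}\|_{L^\infty}\geq c\,\phi(0)e^{l^2}$, and \eqref{Vs} fails for every order.

Let $U_l(t)$ be the propagator for the potential $x^2/2+P_1+\dots+P_l$, and let $K^l_t$ be the modulus of its Gabor matrix. Let $F_t$ be the flow of the harmonic oscillator and $r=|w-F_tz|$, so that $K_t^0(w,z)=e^{-r^2/4}$. By Theorem \ref{gevrey} with $s=0$ and Remark \ref{rem},
\begin{equation}\label{Kl}
K^l_t(w,z)\leq C_le^{-\Omega_0(r/L_l)},
\end{equation}
with $C_l,L_l$ independent of $x_1,\dots,x_l$.

If $h_n$ are the normalized Hermite functions, then
\[
\int_0^{2\pi}\|P_lU_0(t)f\|_{L^2}^2\,dt=2\pi\sum_n|\la f,h_n\ra|^2\|P_lh_n\|_{L^2}^2 .
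\]
Since $\|h_n\|_{L^\infty}\to0$ (see \cite[Section 1.5]{than}), we have $\sup_n\|P_lh_n\|_{L^2}\to0$ as $x_l\to\infty$. Two applications of Duhamel's formula give, for $0\leq t\leq T$,
\[
\|U_l(t)-U_{l-1}(t)\|\leq\Big(1+T\sum_j\|P_j\|_{L^\infty}\Big)\sup_{\|f\|_{L^2}=1}\int_0^T\|P_lU_0(\sigma)f\|_{L^2}\,d\sigma ,
\]
and the right-hand side tends to $0$ as $x_l\to\infty$. We use this for bounded $r$, and \eqref{Kl} together with $\Omega_s=o(\Omega_0)$ for large $r$. In this way we can choose $x_l$ so that $K^l_t\leq K^{l-1}_t+2^{-l}e^{-\Omega_s(r)}$ on $[0,T]$. As $U_l(t)\to e^{-itH}$ in norm, we get $K_t\leq Ce^{-\Omega_s(r)}$. This implies \eqref{Ks}, because $\chi_t-F_t$ is bounded.
\end{proof}

\section{The exact exponential rate}
Assume now that $\nabla V$ is bounded. Let $R\in[0,\infty]$ be the supremum of those $R'>0$ for which $\nabla V$ has a bounded holomorphic extension to $\cT_{R'}$, with $R=0$ if there are none. Let $\eps(T)$ be the supremum of those $\eps\geq0$ for which, with some $C$,
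\begin{equation}\label{exp}
K_t(w,z)\leq Ce^{-\eps|w-\chi_t(z)|},\qquad w,z\in\rdd,\quad0\leq t\leq T .
\end{equation}

\begin{theorem}\label{rate}
For every such potential and every $T>0$,
\[
\eps(T)=\frac R{\sqrt{1+T^2}} .
\]
\end{theorem}

\begin{proof}
Let $F_t(x,\xi)=(x+t\xi,\xi)$. By Remark \ref{rem}, we may replace $\chi_t$ by $F_t$ in \eqref{exp}.

Let $0<R'<R$. By Cauchy's inequalities {\bf (ii)} holds with $M_k=R'^{-k}k!$, and then $\om(r)\sim R'r$. By Proposition \ref{jump}, only jumps $v=(p,q)$ with $|p|\leq\delta$ occur. For such jumps and $0\leq\sigma\leq T$,
\[
|F_\sigma v|\leq|p|+\sqrt{1+T^2}\,|q|\leq\sqrt{1+T^2}\,\big((|v|-2\delta)_++3\delta\big).
\]
By \eqref{voc}, inequality \eqref{split} holds with $\Lambda'=\sqrt{1+T^2}$. Remark \ref{rem} now gives $\eps(T)\geq R'/\sqrt{1+T^2}$, and we let $R'\to R$.

Conversely, assume \eqref{exp} with $\eps>0$. Fix $0<\eps'<\eps$ and $0<t<T$. For $0\leq\sigma\leq T-t$, unitarity and \eqref{inv} give
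\begin{align*}
K_\sigma(w,z)&=|\la e^{-i(t+\sigma)H}\pi(z)\varphi,e^{-itH}\pi(w)\varphi\ra|\\
&\leq\int_\rdd K_{t+\sigma}(v,z)K_t(v,w)\,dv\leq Ce^{-\eps'|F_tw-F_{t+\sigma}z|}.
\end{align*}
Take $z=(x_0,0)$, which is fixed by the free flow, and $w=(x,\xi)$. With $R_1=\eps'\sqrt{1+t^2}$, the function $u(\sigma)=e^{-i\sigma H}\pi(x_0,0)\varphi$ satisfies
\[
|V_\varphi u(\sigma)(x,\xi)|\leq Ce^{-\eps'|(x-x_0+t\xi,\,\xi)|}\leq Ce^{-R_1|\xi|+\eps'|x-x_0|}.
\]
By \eqref{ext}, $u(\sigma)$ extends to a locally bounded holomorphic family on $\cT_{R_1}$. For each $R_2<R_1$ it is bounded on $\{|\re\zeta-x_0|\leq1,\ |\im\zeta|\leq R_2\}$, uniformly in $\sigma$ and $x_0$. We apply Lemma \ref{complex} on the interval $[0,T-t]$, with $x_0=\re\zeta_0$. It shows that $V$ is holomorphic in $\cT_{R_1}$ and that $\im V$ is bounded in every smaller tube. The same is then true of $\nabla V$, so $R\geq R_1$. Letting $t\to T$ and $\eps'\to\eps$, we obtain $R\geq\eps\sqrt{1+T^2}$.
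\end{proof}

\end{document}
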